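\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{que*}{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tf}{\tau^{\mathrm{flow}}}

\title[Convergence rates for Thurston's circle packing algorithm]{Sharp convergence rates for Thurston's circle packing algorithm and the combinatorial Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thurston's algorithm computes the circle packing of a triangulation by adjusting one radius at a time. We prove that on a planar triangulation with $n$ vertices it finds all radii within relative error $\eps$ after $O(n^3\log(n/\eps))$ updates, and that the combinatorial Ricci flow of Chow and Luo does so by time $O(n^2\log(n/\eps))$. Both bounds are sharp, jointly in $n$ and $\eps$, and no assumption is made on the degrees. The results also cover the Collins--Stephenson update, and the upper bounds extend to maximal packings of the disk and to closed surfaces of every genus. The proof adapts the bottleneck method that Gan, Peres and Zuo developed for $\ell^p$-relaxation. The new geometric input is that every cut in the electrical network of a circle packing has conductance at least an absolute constant.
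\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a finite simplicial triangulation of a closed disk or of a closed connected orientable surface, with $n$ vertices and $m$ edges. Write its vertex set as $V=I\sqcup B$, where $B$ is the possibly empty set of boundary vertices and $I\ne\varnothing$. Fix either Euclidean or hyperbolic geometry. Positive radii $(r_v)_{v\in V}$ turn each face into a triangle with side lengths $r_v+r_w$. We record the radii by the \textbf{label}
\[
u_v=\log r_v\quad\text{(Euclidean)},\qquad u_v=\log\tanh(r_v/2)\quad\text{(hyperbolic)}.
\]
The \textbf{curvature} $K_v(u)$ at $v\in I$ is $2\pi$ minus the sum of the angles at $v$.

In a \textbf{packing problem} the boundary radii are prescribed, and one seeks a label $u^*$ with $K_v(u^*)=0$ for all $v\in I$. Hyperbolic boundary radii may be infinite; the corresponding disks are then horodisks. A solution lets us lay out the universal cover of $T$ face by face in the Euclidean or hyperbolic plane, with a disk of the given radius at each vertex. The problem is \textbf{univalent} if it has a solution for which these disks have disjoint interiors. The four \textbf{standard problems} are:
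\begin{itemize}
\item[\textbf{(P)}] a Euclidean disk with three boundary vertices, each of radius $1$;
\item[\textbf{(M)}] a hyperbolic disk with all boundary radii infinite;
\item[\textbf{(T)}] a Euclidean torus;
\item[\textbf{(H)}] a closed hyperbolic surface of genus at least $2$.
\end{itemize}
Problem (P) produces Koebe's packing of an arbitrary triangulation of the sphere, and (M) produces the maximal packings that approximate the Riemann map.

At each step, \emph{Thurston's algorithm} picks a vertex $v\in I$ and performs the \emph{exact update}: it changes $r_v$ to the unique value for which $K_v=0$. Collins and Stephenson~\cite{CS} use instead the \emph{uniform neighbor update}, which has a closed form. It is the exact update computed as if all neighbors of $v$ had one common radius, chosen to reproduce the current value of $K_v$. Our results hold for both rules. The vertices may be picked in \emph{sweeps}, each of which lists $I$ once in an arbitrary order, or \emph{at random}, independently and uniformly from $I$. The continuous counterpart is the \emph{combinatorial Ricci flow}~\cite{CL},
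\begin{equation}\label{eq:flow}
\frac{du_v}{dt}=-K_v(u)\qquad(v\in I).
\end{equation}
The next fact is classical; see \cite{Koebe}, \cite[Chapter 13]{Th} and \cite{BS,St}.

\begin{fact}
Each standard problem is univalent. Its solution is unique, up to scaling in case \textup{(T)}.
\end{fact}

\begin{que*}
How long do Thurston's algorithm and the Ricci flow take to find it?
\end{que*}

Put $\err(u):=\|u-u^*\|_\infty$, where on the torus $u^*$ is the solution nearest to $u$. In Euclidean geometry this measures the largest relative error of a radius. Let $\tau(\eps)$ be the number of updates after which the error is first at most $\eps$, and let $\tf(\eps)$ be the corresponding time for \eqref{eq:flow}.

\subsection{Bounds for planar triangulations as a function of \texorpdfstring{$n$ and $\eps$}{n and epsilon}}

\begin{thm}\label{th:planar}
There are absolute constants $C,c>0$ with the following properties. In problem \textup{(P)}, with all initial radii equal to $1$, for every $\eps\in(0,1/2]$:
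\begin{itemize}
\item[\textbf{(a)}] $\tau(\eps)\le Cn^3\log(n/\eps)$ for sweeps, and $\E[\tau(\eps)]$ obeys the same bound for random updates;
\item[\textbf{(b)}] $\tf(\eps)\le Cn^2\log(n/\eps)$.
\end{itemize}
Conversely, for each $N\ge C$ some instance of \textup{(P)} with at most $N$ vertices, started from these radii, satisfies
\begin{equation}\label{eq:lower}
\tau(\eps)\ge cN^3\log(N/\eps),\qquad \tf(\eps)\ge cN^2\log(N/\eps)
\end{equation}
for all $\eps\in(0,1/2]$, however the update vertices are chosen.
\end{thm}

Chow and Luo \cite[\S1.3]{CL} suggested that their flow might give a faster algorithm than Thurston's. A sweep of uniform neighbor updates costs, up to a constant, as much as one evaluation of the right side of \eqref{eq:flow}. By Theorem~\ref{th:planar}, the worst-case number of sweeps and the worst-case flow time have the same order, $n^2\log(n/\eps)$. In this sense the flow is not faster. The theorem says nothing about implicit or Newton-type discretizations.

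\subsection{Bounds on all surfaces}

The upper bounds above are special cases of the following result.

\begin{thm}\label{th:main}
There is an absolute constant $C$ such that the following holds for every univalent problem, every initial label $u^0$ and every $\eps\in(0,1/2]$, with $\Lambda:=n+\err(u^0)$.
\begin{itemize}
\item[\textbf{(a)}] $\tau(\eps)\le Cnm\Lambda\log(\Lambda/\eps)$ for sweeps, and $\E[\tau(\eps)]$ obeys the same bound for random updates.
\item[\textbf{(b)}] $\tf(\eps)\le Cn\Lambda\log(\Lambda/\eps)$.
\item[\textbf{(c)}] In a standard problem with all initial interior radii equal to $1$, we have $\Lambda\le Cm$.
\end{itemize}
\end{thm}

We have $m\le3n$ for a disk, and $m=3(n-\chi)$ for a closed surface of Euler characteristic $\chi$. So parts (a) and (b) of Theorem~\ref{th:planar} hold in every standard problem of genus $O(n)$.

The proof has two further consequences. The first concerns the \textbf{synchronous} algorithm, in which all interior vertices receive the exact update at once.

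\begin{cor}\label{cor:sync}
In a univalent problem other than \textup{(T)}, the synchronous algorithm reaches error $\eps\in(0,1/2]$ within $Cm\Lambda\log(\Lambda/\eps)$ steps.
\end{cor}

The second is a stopping rule that does not require knowing $u^*$.

\begin{cor}\label{cor:stop}
There is an absolute constant $c_1>0$ such that, in every univalent problem,
\[
\sum_{v\in I}|K_v(u)|<c_1\quad\Longrightarrow\quad \err(u)\le \frac n{c_1}\sum_{v\in I}|K_v(u)| .
\]
\end{cor}

\subsection{Slow convergence without univalence}

With general boundary radii, the disks of nonadjacent vertices can overlap. The running time can then be exponential in the binary length of the input.

\begin{prop}\label{prop:slow}
For every large $R$ there are a Euclidean packing problem on a disk with six vertices and boundary radii in $[1/(50R),R]$, and an initial label of error at most $3$, for which $\tf(1/2)\ge c\sqrt R$, and $\tau(1/2)\ge c\sqrt R$ for every choice of update vertices.
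\end{prop}

\subsection{Background and history}

Thurston's algorithm was recorded by Rodin and Sullivan \cite[Appendix 2]{RS}, and its convergence was studied by Colin de Verdi\`ere~\cite{CdV89}, who also found the convex energy used below~\cite{CdV91}. Beardon and Stephenson~\cite{BS} constructed packings by Perron's method. Convergence of the algorithm has recently been extended to other circle patterns \cite{HHLQ,LHQS}. Chow and Luo~\cite{CL} proved that their flow converges exponentially fast, at a rate that comes from compactness and depends in an unspecified way on the triangulation and the initial label.

Mohar \cite{Mo93,Mo97} gave a polynomial-time iteration for primal-dual packings. It is sometimes quoted as a bound for Thurston's algorithm, as in \cite[\S1.3]{CL}, but each of its steps rescales a whole set of radii. Dong, Lee and Quanrud~\cite{DLQ} estimate its cost as at least of order $n^5$. For planar triangulations they give a different algorithm, based on convex optimization and Laplacian solvers, whose worst-case time is nearly quadratic. By \eqref{eq:lower}, no ordering of Thurston's updates can match it. We know of no earlier bound in terms of $n$ for single-vertex updates or for the flow.

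Our method comes from the work of Gan, Peres and Zuo~\cite{GPZ} on $\ell^p$-relaxation on graphs. There the linearized dynamics have edge weights that can be arbitrarily small, and the key idea is to bound \emph{cuts} in place of edges. Sorting the values of the error turns a bottleneck estimate into a Poincar\'e inequality, and pairing the residual with the error turns that inequality into a relative decrease of the energy \cite[\S\S3.2, 3.4]{GPZ}. We follow this scheme, and also their use of monotone envelopes \cite[\S2.2]{GPZ}.

For circle packings the linearization is the electrical network studied by Stephenson~\cite{St96} and Dubejko~\cite{Du}. Its weights degenerate too, because neighboring radii can differ by a factor exponential in the degree. In \cite{GPZ} the bottleneck estimate follows from superharmonicity. Here it follows from the disjointness of the disks (Theorem~\ref{th:cut}). The closest earlier result is in \cite[\S2.3]{DLQ}: for planar triangulations, the vertex-face incidence graph has a spanning tree along whose edges the radii of the primal-dual packing change by a factor at most $2n$. That proof also examines circles trapped in the cusp between two large ones. Our estimate loses no power of $n$ and holds in every genus, and this is what makes the sharp rate accessible.

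\section{Preliminaries}

The letters $c,C$ denote positive absolute constants that may change from line to line. Univalence is not used in this section.

\subsection{Basic properties of the angles}

In Euclidean geometry put $\kappa=0$, $s(r)=r$ and $\xi_v=r_v$. In hyperbolic geometry put $\kappa=1$, $s(r)=\sinh r$ and $\xi_v=\tanh r_v=1/\cosh u_v$. In both cases $dr_v/du_v=s(r_v)$. The incircle of a face $f=\{1,2,3\}$ is the circle through the three points of tangency. The number
\[
\rho_f:=\Bigl(\frac{\xi_1\xi_2\xi_3}{\xi_1+\xi_2+\xi_3+\kappa\xi_1\xi_2\xi_3}\Bigr)^{1/2}
\]
is the inradius if $\kappa=0$, and its hyperbolic tangent if $\kappa=1$. The half-angle formulas for the angle $\alpha_1$ at vertex $1$ read
\begin{equation}\label{eq:half}
\tan\frac{\alpha_1}2=\frac{\rho_f}{s(r_1)},\qquad \sin^2\frac{\alpha_1}2=y_2y_3,\qquad\text{where } y_i:=\frac{s(r_i)}{s(r_1+r_i)} .
\end{equation}
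Define $b^f_{12}:=\rho_f/s(r_1+r_2)$ and $a^f_{12}:=s'(r_1+r_2)\,b^f_{12}$. Differentiating \eqref{eq:half} gives the well-known identities
\begin{equation}\label{eq:der}
\frac{\partial\alpha_1}{\partial u_2}=b^f_{12},\qquad
-\frac{\partial\alpha_1}{\partial u_1}=a^f_{12}+a^f_{13}=\bigl(2s'(r_1)-y_2-y_3\bigr)\tan\frac{\alpha_1}2 .
\end{equation}
By the addition formulas,
\begin{equation}\label{eq:ab}
a^f_{12}=\rho_f\frac{1+\kappa\xi_1\xi_2}{\xi_1+\xi_2},\qquad
a^f_{12}-b^f_{12}=\kappa\rho_f\tanh\frac{r_1+r_2}2=\kappa\rho_f\frac{e^{u_1}+e^{u_2}}{1+e^{u_1+u_2}} .
\end{equation}
Infinite radii correspond to $u_v=0$ and are covered by continuity.

\begin{claim}\label{cl:weights}
\begin{itemize}
\item[\textbf{(a)}] $a^f_{12}>0$ and $0\le b^f_{12}\le a^f_{12}\le\min\{1,\,2e^{-|u_1-u_2|/2}\}$.
\item[\textbf{(b)}] If each $u_i$ changes by at most $1$, then $a^f_{12}$ and $a^f_{12}-b^f_{12}$ change by a factor of at most $e^6$.
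\item[\textbf{(c)}] In Euclidean geometry, $a^f_{12}+a^f_{13}\ge\frac12\sin\alpha_1$, and the two points of tangency on disk $1$ are at distance at most $(r_1+r_2)\sin\alpha_1$.
\end{itemize}
\end{claim}

\begin{proof}
From $\rho_f^2\le\xi_1\xi_2/(1+\kappa\xi_1\xi_2)$ we get $a^f_{12}\le\sqrt{2\xi_1\xi_2}/(\xi_1+\xi_2)$. As $e^{u_v}\le\xi_v\le2e^{u_v}$, this gives (a). In (b), each $\xi_i$ changes by a factor at most $e$. So $\rho_f$ and each fraction in \eqref{eq:ab} change by a factor at most $e^3$.

For (c), insert $2-y_2-y_3\ge1-y_2y_3=\cos^2(\alpha_1/2)$ in \eqref{eq:der}. The distance in question is $2r_1\sin(\alpha_1/2)$, and $r_1/(r_1+r_2)=1-y_2\le\cos^2(\alpha_1/2)\le\cos(\alpha_1/2)$.
\end{proof}

For $S\subseteq I$ write $K_S:=\sum_{v\in S}K_v$. The following properties, in which boundary labels may also vary, are immediate from \eqref{eq:der} and Claim~\ref{cl:weights}(a).
\begin{itemize}
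\item[\textbf{(K1)}] $K_S$ is nondecreasing in $u_v$ for $v\in S$ and nonincreasing in $u_v$ for $v\notin S$. Moreover, $0<\partial K_v/\partial u_v\le2\deg(v)$.
\item[\textbf{(K2)}] $K_v(u-h\one)\le K_v(u)$ for $h\ge0$, with equality in Euclidean geometry.
\end{itemize}
We also have $|K_v|\le\pi\deg(v)$. In hyperbolic geometry $\rho_f\le1$, so by \eqref{eq:half} we have $K_v>0$ once $u_v$ is close enough to $0$, whatever the other labels are. Hence the flow exists for all time.

The matrix $(\partial K_v/\partial u_w)_{v,w\in I}$ is symmetric and diagonally dominant, with positive diagonal. So on labels with the prescribed boundary values, the \textbf{energy}
\[
\en(u):=\int_{u^*}^u\sum_{v\in I}K_v\,du_v
\]
is well defined, convex and nonnegative, and its gradient is $K$.

\subsection{Monotonicity of the dynamics}

The absence of overshoot in the next claim was observed by Collins and Stephenson~\cite{CS}. We give a proof that covers both geometries.

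\begin{claim}\label{cl:update}
Let $u'$ arise from $u$ by an update of either kind at $v$. Then $u'_v$ lies between $u_v$ and the value given by the exact update, and $|u'_v-u_v|\ge|K_v(u)|/(2\deg(v))$.
\end{claim}

\begin{proof}
The inequality follows from (K1), applied to the true or to the uniform neighbors. Put $d=\deg(v)$, and let $\theta$ and $\hat\theta$ be the angle sums for the true and the uniform neighbors, as functions of $u_v$. They agree at the current value.

By \eqref{eq:der} and $y_2+y_3\ge2\sqrt{y_2y_3}$, each angle $\alpha$ at $v$ satisfies $-\partial\alpha/\partial u_v\le Q(\alpha/2)$, where $Q(\phi):=2(s'(r_v)-\sin\phi)\tan\phi$. Equality holds for uniform neighbors. Now
\[
Q''(\phi)=-\frac{2}{\cos^3\phi}\bigl(1-2s'(r_v)\sin\phi+\sin^2\phi+\cos^4\phi\bigr).
\]
This is negative on $[0,\pi/2)$ in Euclidean geometry. In hyperbolic geometry it is negative when $\sin\phi\le e^{-r_v}$, which covers all the half-angles because $y_i\le e^{-r_v}$. Jensen's inequality gives $\theta'\ge-d\,Q(\theta/2d)$, while $\hat\theta'=-d\,Q(\hat\theta/2d)$. By comparison for scalar differential equations, $\theta\ge\hat\theta$ above the current value and $\theta\le\hat\theta$ below it. Both functions are decreasing, so $\hat\theta$ reaches $2\pi$ no later than $\theta$ does.
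\end{proof}

\begin{claim}\label{cl:max}
Let $g=u-u^*$ and $v\in I$. If $g_v=\max g\ge0$ then $K_v(u)\ge0$, and if $g_v=\min g\le0$ then $K_v(u)\le0$. Consequently none of the dynamics increases the error.
\end{claim}

\begin{proof}
By (K1) and (K2), in the first case $K_v(u)\ge K_v(u-g_v\one)\ge K_v(u^*)=0$. In the second, $K_v(u)\le K_v(u^*+g_v\one)\le0$. Since $K_v$ is strictly increasing in $u_v$, an exact update cannot move $g_v$ out of $[-\|g\|_\infty,\|g\|_\infty]$. Claim~\ref{cl:update} extends this to the other rule. Under the flow, $|g_v|$ has nonpositive derivative wherever it is maximal and nonzero.
\end{proof}

A label is a \textbf{superpacking} if $K_v\ge0$ for all $v\in I$, and a \textbf{subpacking} if $K_v\le0$ for all $v\in I$.

\begin{claim}\label{cl:mono}
Exact updates and the flow preserve the pointwise order of labels. Started from a superpacking, both update rules and the flow produce a nonincreasing family of superpackings.
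\end{claim}

\begin{proof}
For updates use (K1) and Claim~\ref{cl:update}. For the flow, $K(u(t))$ and the difference of two trajectories each solve a linear system whose off-diagonal coefficients are nonnegative. Such systems preserve nonnegativity.
\end{proof}

\begin{claim}\label{cl:compare}
Consider a Euclidean disk and $J\subseteq I$. If $K_v(u)\ge K_v(\psi)$ for all $v\in J$, and $u\ge\psi$ on $V\setminus J$, then $u\ge\psi$.
\end{claim}

\begin{proof}
Otherwise $u-\psi$ attains a negative minimum $-h$ at some $v\in J$ that has a neighbor where $u-\psi>-h$. Since all $b^f_{vw}$ are positive, $K_v(u)=K_v(u+h\one)<K_v(\psi)$, a contradiction.
\end{proof}

\section{Convergence rates for univalent problems}

Throughout this section the problem is univalent.

\subsection{Lower bounds for the relative energy decrease}

The upper bounds rest on the following estimate, which is proved in Section~\ref{s:energy}.

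\begin{prop}\label{prop:decrease}
Let $u$ be a label with $\err(u)=M$.
\begin{itemize}
\item[\textbf{(a)}] Any sweep started at $u$ lowers the energy by at least $c\,\en(u)/(m(n+M))$.
\item[\textbf{(b)}] A random update lowers it by at least $c\,\en(u)/(nm(n+M))$ in expectation.
\item[\textbf{(c)}] $\sum_{v\in I}K_v(u)^2\ge c\,\en(u)/(n(n+M))$.
\end{itemize}
\end{prop}

\subsection{A bottleneck inequality for circle packings}

Call $S\subseteq I$ \emph{admissible} if it is nonempty and, in the case of the torus, different from $V$. By \eqref{eq:der},
\begin{equation}\label{eq:Phi}
\Phi(S,u):=\frac{d}{dh}K_S(u+h\one_S)\Big|_{h=0}
=\sum_f\Biggl(\sum_{\substack{v\in f\cap S\\ w\in f\setminus S}}a^f_{vw}+2\sum_{\{v,w\}\subseteq f\cap S}(a^f_{vw}-b^f_{vw})\Biggr).
\end{equation}
All terms are nonnegative. In Euclidean geometry, $\Phi(S,u^*)$ is the total conductance of the edges leaving $S$ in the network of the packing.

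\begin{thm}\label{th:cut}
Every admissible set satisfies $\Phi(S,u^*)\ge1/500$.
\end{thm}

Suppose that the vertices of a triangulation are given two colors. A face containing both colors has exactly two bichromatic edges, and we call their common vertex its \emph{apex}. A \textbf{closed chain} consists of distinct faces $f_1,\dots,f_k$ and edges $e_0,\dots,e_k=e_0$ such that $e_{i-1}$ and $e_i$ are the two bichromatic edges of $f_i$. In a packing, $p_i$ denotes the point of tangency on $e_i$. The theorem reduces to a statement in plane geometry.

\begin{lem}\label{lem:chain}
Let the vertices of a simplicial triangulation, finite or infinite, be represented by Euclidean disks with disjoint interiors. Assume that adjacent disks are tangent, and that the triangles of centers of two faces with a common edge lie on opposite sides of that edge. If $\alpha_i$ is the angle of $f_i$ at its apex, then every closed chain satisfies
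\[
\sum_{i=1}^k\sin\alpha_i\ge\frac1{20}.
\]
\end{lem}

\begin{proof}
Identify the plane with $\mathbb C$, write $\mathrm i=\sqrt{-1}$, and suppose that $\eta:=\sum_i\sin\alpha_i<1/20$.

\smallskip\noindent\textbf{Step 1: some apex angle is obtuse.}
A path running through the triangles in order always has the same color on its left. Let $\nu_i$ be the unit vector along $e_i$ pointing from left to right. The vectors $\nu_{i-1}$ and $\nu_i$ make the angle $\alpha_i$. If $r$ is the radius of the apex of $f_i$, then, whichever side the apex is on,
\[
p_i-p_{i-1}=\mathrm i\,r\tan(\alpha_i/2)\,(\nu_{i-1}+\nu_i).
\]
These vectors sum to zero, so the $\nu_i$ cannot all have positive inner product with $\nu_0$. Hence $\sum_i\alpha_i\ge\pi/2$. If no $\alpha_i$ were obtuse, then $\eta\ge\frac2\pi\sum_i\alpha_i\ge1$. So we may assume that $\alpha_k>\pi/2$.

\smallskip\noindent\textbf{Step 2: the cusp.}
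Let $D_-$ and $D_+$ be the two disks of $f_k$ other than the apex, with $D_-$ no larger than $D_+$. They have the same color. After a similarity, $D_-$ has center $-\mathrm i$ and radius $1$, $D_+$ has center $\mathrm iR$ and radius $R\ge1$, and the center of the apex has positive real part. Reversing the chain if necessary, we may assume that $e_0$ contains $D_-$ and $e_{k-1}$ contains $D_+$. The angle of $f_k$ at $D_-$ is at most $\pi-\alpha_k$, so
\begin{equation}\label{eq:p0}
|p_0|\le\pi-\alpha_k\le2\sin\alpha_k .
\end{equation}

Let $Y(z):=\operatorname{Im}(1/z)$. Away from $0$, the disks $D_-$ and $D_+$ are $\{Y\ge1/2\}$ and $\{Y\le-1/(2R)\}$. Any other disk $D$ of the packing avoids $0$, and $z\mapsto1/z$ maps it to a disk inside a strip of width at most $1$. Thus $|1/q-1/q'|\le1$ for all $q,q'\in D$. If $D$ contains a point $p$ with $|p|\le1/10$, it follows that
\begin{equation}\label{eq:cusp}
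|q|\le\tfrac{10}9|p|\ \text{ for all }q\in D,\qquad
\operatorname{radius}(D)\le\tfrac12\bigl(\tfrac{10}9|p|\bigr)^2\le|p|^2 .
\end{equation}
Such a disk misses the imaginary axis, since the nonzero points of that axis in $\{|z|<2\}$ are interior to $D_-$ or $D_+$. In particular, $\operatorname{Re}p_0>0$.

\smallskip\noindent\textbf{Step 3: the chain stays in the cusp.}
Let $j\in[1,k-1]$ be the first index for which $e_j$ contains $D_+$. We claim that $|p_i|\le1/10$ and $\operatorname{Re}p_i>0$ for $0\le i\le j$.

Let $1\le i\le j$ and assume this for smaller indices. The two disks of $e_{i-1}$ contain $p_{i-1}$ and differ from $D_+$, so by \eqref{eq:cusp} their radii are at most $1$. One of them is the apex of $f_i$, and Claim~\ref{cl:weights}(c) gives $|p_i-p_{i-1}|\le2\sin\alpha_i$. Adding these bounds to \eqref{eq:p0} yields $|p_i|\le2\eta<1/10$.

If the apex of $f_i$ is not $D_-$, it contains $p_{i-1}$ and $p_i$ and misses the imaginary axis. If the apex is $D_-$, the other two disks have the other color, so neither is $D_+$. They touch, one contains $p_{i-1}$, the other contains $p_i$, and both miss the imaginary axis. In either case $\operatorname{Re}p_i>0$.

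\smallskip\noindent\textbf{Step 4: the chain cannot cross the cusp.}
We show that
\begin{equation}\label{eq:Y}
|Y(p_i)-Y(p_{i-1})|\le3\sin\alpha_i\qquad(1\le i\le j).
\end{equation}
If the apex $D$ of $f_i$ is $D_-$, both values equal $1/2$. Otherwise $D$ lies in the right half-plane, by Step 3. The other two disks of $f_i$ cannot be $D_-$ and $D_+$, because then $f_i$ and $f_k$ would be distinct faces on the same side of a common edge. So one of them, say $D'$, differs from $D_\pm$, and it contains $p_{i-1}$ or $p_i$. As $D$ contains both points, \eqref{eq:cusp} gives
\[
\operatorname{radius}(D)+\operatorname{radius}(D')\le2\max\{|p_{i-1}|,|p_i|\}^2\le3|p_{i-1}||p_i| .
\]
Claim~\ref{cl:weights}(c) now gives $|1/p_i-1/p_{i-1}|\le3\sin\alpha_i$, which proves \eqref{eq:Y}.

Finally $Y(p_0)=1/2$ and $Y(p_j)<0$. So \eqref{eq:Y} forces $3\eta>1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cut}]
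Suppose first that $S=V$, so that the surface is closed and hyperbolic. A right triangle with legs $x,y$ has area $2\arctan(\tanh\frac x2\tanh\frac y2)$. Cutting a face $f$ into six right triangles at its incenter shows that its area is at most $4\rho_f\sum_{v\in f}\tanh(r_v/2)$. By \eqref{eq:ab}, this is at most twice the term of $f$ in \eqref{eq:Phi}. The total area is at least $4\pi$, so $\Phi(V,u^*)\ge2\pi$.

Now let $S\ne V$, and color the vertices by membership in $S$. Every bichromatic edge has an interior endpoint, so it lies in two faces. Hence $T$ contains a closed chain. Let $W_i:=a^{f_i}_{e_{i-1}}+a^{f_i}_{e_i}$ and $\eta:=\sum_iW_i\le\Phi(S,u^*)$, and suppose that $\eta<1/500$. Let $r$ be the largest radius of a vertex of the chain, and number the chain so that this vertex lies in $e_0$.

Lift $e_0,f_1,e_1,\dots,f_k,e_k$ successively to the packing of the universal cover. Let $D$ be a disk of radius $r$ in the lift of $e_0$. The last edge is the image of the first under a deck transformation $\sigma$, so $p_k=\sigma p_0$. If $T$ is a disk, $\sigma$ is the identity.

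\smallskip\noindent\textbf{Case 1: Euclidean geometry.}
By Claim~\ref{cl:weights}(c), $\sum_i\sin\alpha_i\le2\eta$ and $|p_k-p_0|\le4r\eta<2r$. Since $\sigma$ is a translation, $D$ and $\sigma D$ overlap, so $\sigma$ is the identity. The lifted chain is therefore closed, contrary to Lemma~\ref{lem:chain}.

\smallskip\noindent\textbf{Case 2: hyperbolic geometry.}
Put $r_0=\min\{r,1\}$. Then $W_i\ge2\rho_{f_i}\coth(2r)\ge\rho_{f_i}/r_0$. The points $p_{i-1}$ and $p_i$ lie on the incircle of $f_i$, whose radius is $\operatorname{artanh}\rho_{f_i}\le2\rho_{f_i}$. So, in hyperbolic distance,
\begin{equation}\label{eq:short}
\sum_id(p_{i-1},p_i)\le4\eta r_0<r_0/100 .
\end{equation}

Suppose that $\sigma$ is not the identity. It is then a translation along an axis, and $\sinh(d(x,\sigma x)/2)$ is proportional to the hyperbolic cosine of the distance from $x$ to the axis. Let $x$ be the center of the disk of radius $r_0$ that lies in $D$ and passes through $p_0$. Since $d(x,p_0)\le1$, we get $d(x,\sigma x)\le e\,d(p_0,\sigma p_0)<2r_0$. Thus $D$ and $\sigma D$ overlap, which is impossible. So the lifted chain is closed.

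Use the Poincar\'e disk with $p_0$ at the origin, and mark Euclidean quantities with a bar. The packing is now a Euclidean packing with the same incircles. The incircles of two adjacent faces are externally tangent, so the Euclidean triangles lie on opposite sides of their common edge, and Lemma~\ref{lem:chain} applies.

A circle of hyperbolic radius $x$ has Euclidean radius at most $\tanh(x/2)$, so $\bar\rho_f\le\rho_f$. The disk of a vertex $v$ of the chain contains a disk of hyperbolic radius $\min\{r_v,1\}$ passing through some $p_i$. By \eqref{eq:short}, this smaller disk lies within distance $3$ of the origin, where the density of the hyperbolic metric is at most $1+\cosh3<12$. Hence $\bar r_v\ge\min\{r_v,1\}/12$, and for every edge $\{v,w\}$ of a face $f$ of the chain,
\[
\bar a^f_{vw}=\frac{\bar\rho_f}{\bar r_v+\bar r_w}\le12\rho_f\coth(r_v+r_w)=12a^f_{vw}.
\]
By Claim~\ref{cl:weights}(c), $\sum_i\sin\bar\alpha_i\le24\eta<1/20$, again contrary to Lemma~\ref{lem:chain}.
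\end{proof}

\subsection{From cuts to a Poincar\'e inequality}

Theorem~\ref{th:cut} concerns only the solution, and the labels visited by the dynamics need not come from packings. Monotonicity lets us transfer the estimate to the level sets of the error of an arbitrary label. Put $c_1:=e^{-6}/500$.

\begin{lem}\label{lem:flux}
Let $g=u-u^*$, let $S$ be admissible, and let $h\ge0$ and $\gamma>0$. If $g\ge h+\gamma$ on $S$ and $g\le h$ off $S$, then $K_S(u)\ge c_1\min\{\gamma,1\}$. If the same hypothesis holds for $-g$, then $K_S(u)\le-c_1\min\{\gamma,1\}$.
\end{lem}

\begin{proof}
We may assume that $\gamma\le1$. By \eqref{eq:Phi}, Claim~\ref{cl:weights}(b) and Theorem~\ref{th:cut}, we have $\Phi(S,u')\ge c_1$ for every label $u'$ with $\|u'-u^*\|_\infty\le1$. In the first case, (K2) and (K1) give
\[
K_S(u)\ge K_S(u-h\one)\ge K_S(u^*+\gamma\one_S)=\int_0^\gamma\Phi(S,u^*+x\one_S)\,dx\ge c_1\gamma .
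\]
In the second, $K_S(u)\le K_S(u^*-h\one-\gamma\one_S)\le K_S(u^*-\gamma\one_S)\le-c_1\gamma$. Every vector used here is at most $\max\{u,u^*\}$, so it is a valid label in hyperbolic geometry as well.
\end{proof}

The next proposition is a nonlinear form of the sorting argument in \cite[\S3.2]{GPZ}.

\begin{prop}\label{prop:poincare}
Let $g=u-u^*$, $M=\|g\|_\infty=\err(u)$ and $P(u):=\sum_{v\in I}K_v(u)g_v$. Then
\begin{equation}\label{eq:poincare}
P(u)\ge\frac{c_1M^2}{n+M},\qquad \frac{c_1M^2}{4(n+M)}\le\en(u)\le P(u).
\end{equation}
\end{prop}

\begin{proof}
Let $h_1<\dots<h_k$ be the positive values of $g$, so $k\le n$. Put $h_0=0$, $\gamma_j=h_j-h_{j-1}$ and $S_j=\{g\ge h_j\}$. Each $S_j$ is admissible, because $g=0$ on $B$, and $\max g=-\min g$ on the torus. Lemma~\ref{lem:flux} and the Cauchy--Schwarz inequality give
\[
\sum_{v\in I}K_v(u)\max\{g_v,0\}=\sum_{j=1}^k\gamma_jK_{S_j}(u)\ge c_1\sum_{j=1}^k\frac{\gamma_j^2}{1+\gamma_j}\ge\frac{c_1h_k^2}{n+h_k}.
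\]
The negative part of $g$ is treated in the same way. One of the two parts has maximum $M$, which proves the first inequality.

Next, $\en(u)=\int_0^1\sum_vK_v(u^*+xg)g_v\,dx$. By convexity the integrand is nonnegative and nondecreasing. Hence $P(u^*+g/2)\le\en(u)\le P(u)$, and the rest follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stop}]
In the preceding proof, $c_1\min\{\gamma_j,1\}\le\sum_v|K_v(u)|<c_1$. So each of the at most $n$ gaps is at most $c_1^{-1}\sum_v|K_v(u)|$. The same holds for $-g$.
\end{proof}

\subsection{Estimate of the relative energy decrease}\label{s:energy}

\begin{proof}[Proof of Proposition~\ref{prop:decrease}]
Put $Z(u):=\sum_{v\in I}K_v(u)^2/\deg(v)$. By the Cauchy--Schwarz inequality and \eqref{eq:poincare},
\[
P(u)^2\le2mM^2Z(u)\le\frac{2m(n+M)}{c_1}P(u)Z(u).
\]
Since $\en\le P$, we obtain
\begin{equation}\label{eq:PL}
Z(u)\ge\frac{c_1\,\en(u)}{2m(n+M)} .
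\end{equation}
Starting instead from $P(u)^2\le nM^2\sum_vK_v(u)^2$ proves (c).

Consider one update at $v$. Let $\Delta_v$ be the decrease of the energy, let $K'_v$ be the curvature at $v$ just afterwards, and let $\delta_{f,v}$ be the absolute change of the angle of the face $f$ at $v$. We claim that
\begin{equation}\label{eq:onestep}
\Delta_v\ge\frac{(K'_v)^2}{2\deg(v)}+\frac14\sum_{f\ni v}\delta_{f,v}^2 .
\end{equation}
Indeed, by Claim~\ref{cl:update}, $\Delta_v$ is the integral of $|K_v|$ over the interval traversed by $u_v$, whose length is at least $|K'_v|/(2\deg(v))$. On this interval $|K_v|=|K'_v|+\sum_{f\ni v}\phi_f$, where $\phi_f$ is the distance of the angle of $f$ at $v$ from its final value. The function $\phi_f$ is $2$-Lipschitz and runs from $\delta_{f,v}$ to $0$, so its integral is at least $\delta_{f,v}^2/4$. This proves \eqref{eq:onestep}.

If the update is applied to $u$ itself, then $|K_v(u)|=|K'_v|+\sum_{f\ni v}\delta_{f,v}$, and \eqref{eq:onestep} gives
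\begin{equation}\label{eq:single}
\Delta_v\ge\frac{K_v(u)^2}{8\deg(v)} .
\end{equation}
Averaging over $v$ and using \eqref{eq:PL} proves (b).

Now let $\Delta_v$, $K'_v$ and $\delta_{f,v}$ refer to the update of $v$ within a sweep started at $u$. Since $b^f_{vw}\le a^f_{vw}$, by \eqref{eq:der} this update changes each angle of $f$ by at most $\delta_{f,v}$. Following $K_w$ from the start of the sweep through the update of $w$, we get
\[
|K_w(u)|\le|K'_w|+\sum_{f\ni w}\ \sum_{v\in f\cap I}\delta_{f,v}.
\]
The double sum has at most $3\deg(w)$ terms, and each pair $(f,v)$ occurs for at most three vertices $w$. Therefore
\[
Z(u)\le2\sum_{w\in I}\frac{(K'_w)^2}{\deg(w)}+18\sum_{f,v}\delta_{f,v}^2\le72\sum_{v\in I}\Delta_v ,
\]
and (a) follows from \eqref{eq:PL}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of (a) and (b)]
By Claim~\ref{cl:max}, $n+\err(u)\le\Lambda$ at all times. By \eqref{eq:poincare} and $|K_v|\le\pi\deg(v)$, the initial energy is at most $2\pi m\Lambda$, and the energy exceeds $c_1\eps^2/(4\Lambda)$ as long as the error exceeds $\eps$. Since $m\le\Lambda^2$, the ratio of these two quantities is at most $C\Lambda^4/\eps^2$.

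By Proposition~\ref{prop:decrease}, each sweep multiplies the energy by at most $e^{-c/(m\Lambda)}$, and a sweep has at most $n$ updates. This proves the bound for sweeps. For random updates, Markov's inequality gives
\[
\mathbb P(\tau(\eps)>t)\le\min\bigl\{1,\ C\Lambda^4\eps^{-2}e^{-ct/(nm\Lambda)}\bigr\},
\]
and we sum over $t$. Along the flow, $d\en/dt=-\sum_vK_v^2\le-c\,\en/(n\Lambda)$, which proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
On the torus, normalize $\max u^*=0$. Then in each standard problem $u^*\le0$, with equality on $B$, and $\|u^0\|_\infty\le1$. It suffices to show that $H:=-\min u^*\le Cm$. For $0<h<H$ the set $S_h=\{u^*\le-h\}$ is admissible, so
\[
\frac H{500}\le\int_0^H\Phi(S_h,u^*)\,dh .
\]
Consider an edge $\{v,w\}$ of a face $f$, and put $x=|u^*_v-u^*_w|$. The edge leaves $S_h$ for a set of $h$ of measure at most $x$, and $xa^f_{vw}\le2xe^{-x/2}\le2$. When both endpoints lie in $S_h$, \eqref{eq:ab} gives $a^f_{vw}-b^f_{vw}\le2e^{-h}$. So each of the at most $2m$ pairs of a face and one of its edges contributes at most $6$ to the integral.
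\end{proof}

\subsection{Proof of Corollary~\ref{cor:sync}}

Let $\mathcal T$ be the synchronous map. It preserves order and does not increase the error. A label $u$ is a superpacking exactly when $\mathcal Tu\le u$, so $\mathcal T$ preserves superpackings.

For such a $u$, pass to $\mathcal Tu$ by lowering the coordinates one at a time. By (K1), earlier moves only increase $K_v$. So the move at $v$ lowers the energy at least as much as an exact update of $u$ at $v$ would. By \eqref{eq:single}, $\en(u)-\en(\mathcal Tu)\ge Z(u)/8$. The same holds for subpackings. With \eqref{eq:PL}, the proof of Theorem~\ref{th:main}(a) now gives the corollary for these two kinds of initial labels.

In general, put $M=\err(u^0)$ and $u^\pm=u^*\pm M\one_I$. In hyperbolic geometry, replace $u^+_v$ by $\min\{u^+_v,-h\}$ for $v\in I$. Here $h>0$ is so small that $u^0,u^*\le-h$ on $I$, and that $K_v>0$ whenever $u_v=-h$. By Claim~\ref{cl:max}, $u^+$ is a superpacking and $u^-$ is a subpacking. Both have error at most $M$, and $\mathcal T^tu^-\le\mathcal T^tu^0\le\mathcal T^tu^+$ for all $t$. \qed

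\section{Proof of Theorem~\ref{th:planar} and Proposition~\ref{prop:slow}: lower bounds}

The geometry in this section is Euclidean.

\subsection{A joint lower bound in \texorpdfstring{$n$ and $\eps$}{n and epsilon}}

Let $T_L$ consist of $L+1$ nested triangles. Its vertices are $(j,i)$ with $0\le j\le L$ and $i\in\Z/3\Z$. The vertex $(j,i)$ is joined to $(j,i+1)$ and, if $j<L$, to $(j+1,i)$ and $(j+1,i+1)$. Layer $0$ is the boundary and layer $L$ bounds a face. This is an instance of (P) with $3L+3$ vertices.

Suppose that a label takes a constant value $u_j$ on each layer $j$, and put $x_j=u_{j-1}-u_j$. The faces between layers $j-1$ and $j$ are isosceles. They give a total angle $\pi+U(x_j)$ to each vertex of layer $j$, and $\pi-U(x_j)$ to each vertex of layer $j-1$, where
\[
U(x):=2\arcsin\frac1{1+e^{-x}}-2\arcsin\frac1{1+e^{x}} .
\]
So the curvature is $U(x_{j+1})-U(x_j)$ on layer $j$ for $1\le j<L$, and $2\pi/3-U(x_L)$ on layer $L$. The function $U$ is smooth, odd and increasing, with range $(-\pi,\pi)$. Let $x_*>0$ solve $U(x_*)=2\pi/3$. Then $u^*_j=-jx_*$.

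For $0\le\lambda\le x_*$, let $\psi^\lambda$ be the label equal to $u^*_j+\lambda j$ on layer $j$. Its curvature vanishes on layers $1,\dots,L-1$ and lies in $[0,C\lambda]$ on layer $L$. Thus $\psi^\lambda$ is a superpacking, and
\begin{equation}\label{eq:psi}
\err(\psi^\lambda)=\lambda L,\qquad\en(\psi^\lambda)\le P(\psi^\lambda)\le CL\lambda^2 .
\end{equation}
The label with all radii equal to $1$ is $\psi^{x_*}$. These labels also show that the factor $n$ in Corollary~\ref{cor:stop} has the right order.

\begin{lem}\label{lem:block}
There is $c_2\in(0,x_*)$ such that the following holds for all $L\ge2$ and $0<\lambda\le c_2/\sqrt L$. If $u$ is obtained from $\psi^\lambda$ by at most $c_2L^3$ exact updates, or by the flow in time at most $c_2L^2$, then $u\ge\psi^{\lambda/4}$.
\end{lem}

\begin{proof}
We first check that the weights do not degenerate at low energy. The faces of the solution have only three shapes. By scale invariance and Claim~\ref{cl:weights}(b), there is $c_0>0$ such that $a^f_{vw}(u^*+g)\ge c_0$ whenever $g$ oscillates by at most $1$ on $f$. For $g$ vanishing on $B$, Taylor's formula reads
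\[
\en(u^*+g)=\int_0^1(1-x)\sum_f\sum_{\{v,w\}\subset f}a^f_{vw}(u^*+xg)\,(g_v-g_w)^2\,dx .
\]
If $g$ has oscillation $\omega>1$ on some face, the range $x\le1/(2\omega)$ contributes at least $c_0\omega/4$. So every label of energy at most $c_0/4$ has all its weights $a^f_{vw}$ at least $c_0$.

By \eqref{eq:psi}, if $c_2$ is small this applies along the whole trajectory from $\psi^\lambda$, including the intervals traversed by the updates. An exact update that moves a coordinate by $\delta$ therefore lowers the energy by at least $c_0\delta^2/2$. By the Cauchy--Schwarz inequality, after $t$ updates
\[
\sum_v(\psi^\lambda_v-u_v)\le\bigl(2t\,\en(\psi^\lambda)/c_0\bigr)^{1/2}\le C\lambda\sqrt{tL}.
\]
For the flow at time $t$, the identity $d\en/dt=-\sum_vK_v^2$ bounds the same sum by $(3Lt\,\en(\psi^\lambda))^{1/2}\le C\lambda L\sqrt t$. If $c_2$ is small, the sum is at most $\lambda L^2/8$ in both cases.

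The terms of the sum are nonnegative by Claim~\ref{cl:mono}. So some layer $k\ge L/2$ contributes at most $\lambda L/4$, and on that layer
\[
u-u^*\ge\lambda k-\lambda L/4\ge\lambda L/4 .
\]
Since $u$ is a superpacking, we can apply Claim~\ref{cl:compare} twice.

First, let $\psi$ equal $u^*+\lambda L/4$ on layers $k,\dots,L$ and equal $u$ elsewhere, and let $J$ consist of layers $k+1,\dots,L$. This gives $u\ge u^*+\lambda L/4\ge\psi^{\lambda/4}$ on layers $k,\dots,L$. Second, let $\psi=\psi^{\lambda/4}$ and let $J$ consist of layers $1,\dots,k-1$, where $\psi$ has zero curvature. This gives $u\ge\psi^{\lambda/4}$ everywhere.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Take $L=\lfloor N/3\rfloor-1$ and $\lambda_k=4^{-k}c_2/\sqrt L$. The initial label dominates $\psi^{\lambda_0}$. By Claim~\ref{cl:mono}, Lemma~\ref{lem:block} and induction, the label dominates $\psi^{\lambda_k}$ after $k\lfloor c_2L^3\rfloor$ exact updates, and also at flow time $kc_2L^2$. Its error is then at least $4^{-k}c_2\sqrt L$. For large $L$, this exceeds $\eps$ for some $k\ge c\log(L/\eps)$. The error is nonincreasing, so \eqref{eq:lower} follows for exact updates and for the flow.

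Under uniform neighbor updates the label remains a superpacking. By Claim~\ref{cl:update}, each new value is at least the one the exact update would give. By induction, this trajectory dominates the exact trajectory with the same update vertices, so it obeys the same lower bound.
\end{proof}

\subsection{A slow problem on six vertices}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Take a boundary cycle $z_1z_2z_3z_4$ with radii $R,R,R$ and $1/(50R)$. Join an interior vertex $v$ to all four, and insert a vertex $w$ of degree $3$ in the face $vz_1z_2$.

Given $r=r_v$, choose $r_w$ so that $K_w=0$, and call this label $\psi(r)$. Descartes' circle theorem gives
\[
\frac1{r_w}=\frac1r+\frac2R+2\sqrt{\frac2{rR}+\frac1{R^2}},
\]
so $r_w<r$ and $r_w/r\to1$ as $R\to\infty$. The three triangles at $w$ tile the triangle $vz_1z_2$. By \eqref{eq:half}, locally uniformly in $r>0$,
\[
\sqrt R\,K_v(\psi(r))\longrightarrow4\sqrt{2r}-\frac4{\sqrt{50r}} .
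\]
The limit changes sign at $r=1/10$. So for large $R$ there is a solution $u^*=\psi(r^*)$ with $r^*\to1/10$, and it is unique by Claim~\ref{cl:compare}. The label $u^0=\psi(1)$ is a superpacking, its error tends to $\log10\in(2,3)$, and $K_I(u^0)\le C/\sqrt R$.

By Claims~\ref{cl:mono} and~\ref{cl:compare}, every trajectory from $u^0$ decreases through superpackings and stays above $u^*$. By (K1), $K_I$ does not increase, so $0\le K_v,K_w\le C/\sqrt R$ throughout. This bounds the speed of the flow. Also $r_v,r_w\in[1/20,1]$, so $a^f_{vw}\ge c$ for $f=vwz_1$, and hence $\partial K_v/\partial u_v$ and $\partial K_w/\partial u_w$ are at least $c$. Each update therefore moves the label by at most $C/\sqrt R$. To reach error $1/2$, the coordinate $u_v$ must move by more than $1$.
\end{proof}

\section{Open questions}

We have treated tangent circles only. Thurston, and Chow and Luo, also allow adjacent circles to meet at prescribed angles in $[0,\pi/2]$. Solvability then requires strict inequalities for the sums of these angles along certain cycles of length $3$ and $4$.

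\begin{question}
Suppose that these inequalities hold with margin $\delta$. Is Theorem~\ref{th:cut} true with a constant of order $\delta$?
\end{question}

Proposition~\ref{prop:slow} leaves room for a polynomial bound in terms of the boundary radii themselves.

\begin{question}
For Euclidean problems on a disk with boundary radii in $[1,R]$, not necessarily univalent, and with initial interior radii $1$, is $\tau(\eps)$ for sweeps bounded by a polynomial in $n$, $R$ and $\log(1/\eps)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} A. F. Beardon and K. Stephenson, \emph{The uniformization theorem for circle packings}, Indiana Univ. Math. J. 39 (1990), 1383--1425.

\bibitem{CL} B. Chow and F. Luo, \emph{Combinatorial Ricci flows on surfaces}, J. Differential Geom. 63 (2003), 97--129.

\bibitem{CdV89} Y. Colin de Verdi\`ere, \emph{Empilements de cercles: convergence d'une m\'ethode de point fixe}, Forum Math. 1 (1989), 395--402.

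\bibitem{CdV91} Y. Colin de Verdi\`ere, \emph{Un principe variationnel pour les empilements de cercles}, Invent. Math. 104 (1991), 655--669.

\bibitem{CS} C. R. Collins and K. Stephenson, \emph{A circle packing algorithm}, Comput. Geom. 25 (2003), 233--256.

\bibitem{DLQ} S. Dong, Y. T. Lee and K. Quanrud, \emph{Computing circle packing representations of planar graphs}, Proc. SODA 2020; arXiv:1911.00612.

\bibitem{Du} T. Dubejko, \emph{Random walks on circle packings}, Contemp. Math. 211 (1997), 169--182.

\bibitem{GPZ} C. Gan, Y. Peres and J. Zuo, \emph{Sharp polynomial convergence rates for $\ell^p$-relaxation on graphs with boundary}, arXiv:2512.05424.

\bibitem{HHLQ} G. Hu, J. Hu, L. Li and Y. Qi, \emph{Generalized hyperbolic conical circle packings associated with finite polygonal decompositions of surfaces with boundary}, arXiv:2607.04427.

\bibitem{Koebe} P. Koebe, \emph{Kontaktprobleme der konformen Abbildung}, Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl. 88 (1936), 141--164.

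\bibitem{LHQS} L. Li, J. Hu, Y. Qi and Y. Sun, \emph{Perron's method and spherical ideal circle patterns with prescribed total geodesic curvatures}, arXiv:2603.27363.

\bibitem{Mo93} B. Mohar, \emph{A polynomial time circle packing algorithm}, Discrete Math. 117 (1993), 257--263.

\bibitem{Mo97} B. Mohar, \emph{Circle packings of maps in polynomial time}, European J. Combin. 18 (1997), 785--805.

\bibitem{RS} B. Rodin and D. Sullivan, \emph{The convergence of circle packings to the Riemann mapping}, J. Differential Geom. 26 (1987), 349--360.

\bibitem{St96} K. Stephenson, \emph{A probabilistic proof of Thurston's conjecture on circle packings}, Rend. Sem. Mat. Fis. Milano 66 (1996), 201--291.

\bibitem{St} K. Stephenson, \emph{Introduction to Circle Packing}, Cambridge University Press, 2005.

\bibitem{Th} W. P. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1980.

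\end{thebibliography}

\end{document}
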